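\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=red,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem*{Theorem-non}{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\begin{document}

\title[Shifted sums of Hecke eigenvalue squares]{A short proof of the asymptotics of the shifted sums of Hecke eigenvalue squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_f(n)$ be the normalized Hecke eigenvalues of a holomorphic cusp form of level one. J.~Kim obtained an asymptotic formula for
$$\sum_{X\le n\le 2X}\lambda_f(n)^2\lambda_f(n+h)^2$$
for almost all $h\le H$, where $X^{\frac23+\epsilon}\le H\le X^{1-\epsilon}$, saving any power of $\log X$. We give a short proof, which covers the wider range $X^{\frac35+\epsilon}\le H\le X$ and saves a power of $X$. We compare $\lambda_f(n)^2$ with a short linear combination of Ramanujan sums. By a bound of Miller and the spacing of Farey fractions, the difference has a small exponential sum at every frequency, so no division into major and minor arcs is needed.
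\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent Fix a holomorphic Hecke cusp form $f$ of even weight $\kappa$ for $SL(2,\mathbb Z)$. Put $e(z)=e^{2\pi iz}$, and scale $f$ so that
$$f(z)=\sum_{n=1}^\infty\lambda_f(n)n^{\frac{\kappa-1}{2}}e(nz),\qquad \lambda_f(1)=1.$$
The function $\lambda_f$ is real and multiplicative. The Hecke relations and the Deligne bound (see \cite[Chapter 14]{IK}) give
\begin{equation}\label{Hecke}
\lambda_f(n)^2=\sum_{d|n}\lambda_f(d^2),
\end{equation}
\begin{equation}\label{Deligne}
|\lambda_f(n)|\le d_2(n)\ll_\epsilon n^\epsilon,
\end{equation}
where $d_k(n)$ counts the ordered factorizations of $n$ into $k$ factors.

The study of the mean value of $\lambda_f(n)^2$ goes back to Rankin \cite{Rankin} and Selberg \cite{Selberg}, whose formula is
$$\sum_{n\le X}\lambda_f(n)^2=c_{1,f}X+O_f(X^{\frac35})$$
with a constant $c_{1,f}>0$. The exponent was first lowered by Huang \cite{Huang}. Shifted sums are harder, and their model is the sum of $d_k(n)d_l(n+h)$ over $X\le n\le2X$. Its asymptotics for almost all $h\le H$ were found by Baier, Browning, Marasingha and Zhao \cite{BBMZ} for $k=l=3$ and $X^{\frac13+\epsilon}\le H\le X^{1-\epsilon}$, and by Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT} for all $k,l\ge2$ and $X^{\frac8{33}+\epsilon}\le H\le X^{1-\epsilon}$. Building on \cite{MRT}, Kim proved the following analog.

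\begin{Theorem-non}[{\cite[Theorem 1.1]{Kim}}]
Fix a small $\epsilon>0$ and $A\in\mathbb N$, and let $X^{\frac23+\epsilon}\le H\le X^{1-\epsilon}$. With suitable constants $B_h$, the formula
$$\sum_{X\le n\le2X}\lambda_f(n)^2\lambda_f(n+h)^2=B_hX+O_{f,A,\epsilon}\big(X(\log X)^{-A}\big)$$
holds for the integers $h\in[1,H]$ outside a set of size $O_{f,A,\epsilon}\big(H(\log X)^{-3A}\big)$.
\end{Theorem-non}

\noindent Other Dirichlet convolutions are studied in \cite{Kim2}. For a fixed shift, a recent preprint of Walsh \cite{Walsh} gives the leading term in the divisor problem, saving a small power of $\log X$, and suggests an extension to Hecke eigenvalue squares. The aim of the present paper is a short and direct proof of Kim's theorem, in a stronger form.

\subsection{Main results}
Write $c_q(n)=\sum_{1\le a\le q,\,(a,q)=1}e(an/q)$ for the Ramanujan sum. For integers $q,h\ge1$ define
\begin{equation}\label{constants}
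D_q:=\lim_{y\to\infty}\sum_{\substack{d\le y\\ q|d}}\frac{\lambda_f(d^2)}{d},
\qquad
B_h:=\sum_{q=1}^\infty D_q^2\,c_q(h).
\end{equation}
Convergence is proved in Section \ref{sec:main}. In Remark \ref{Rem:constants} we check that these $B_h$ are the constants of \cite{Kim}.

\begin{Th}\label{Th:main}
For every $\epsilon>0$ and $X\ge2$,
$$\sum_{1\le h\le X}\Big|\sum_{X\le n\le2X}\lambda_f(n)^2\lambda_f(n+h)^2-B_hX\Big|^2\ll_{f,\epsilon}X^{\frac{13}5+\epsilon}.$$
\end{Th}

\noindent Kim's theorem follows at once by Chebyshev's inequality (Corollary \ref{Cor:almostall}).

\subsection{Sketch of proof}
Besides \eqref{Hecke} and \eqref{Deligne}, we need one fact about automorphic forms, which is also an input in \cite{Kim}.

\begin{Theorem-non}[{Miller \cite[Theorem 1.1]{Miller}}]
Let $\sum_{m\ge1}A(m)m^{-s}$ be the standard $L$-function of a cusp form $\Phi$ on $GL(3,\mathbb Z)\backslash GL(3,\mathbb R)$. For every $\epsilon>0$, uniformly in $x\ge1$ and $\alpha\in\mathbb R$,
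$$\sum_{m\le x}A(m)e(m\alpha)\ll_{\Phi,\epsilon}x^{\frac34+\epsilon}.$$
\end{Theorem-non}

\noindent There is no restriction on the archimedean type of $\Phi$ (see \cite[Section 2]{Miller}). Since $f$ has level one, its symmetric square lift is such a cusp form by Gelbart and Jacquet \cite{GJ}. Its $L$-function is $\zeta(2s)\sum_d\lambda_f(d^2)d^{-s}$, so $\lambda_f(d^2)=\sum_{l^2m=d}\mu(l)A(m)$. Applying Miller's theorem at the frequencies $l^2\alpha$, we obtain the well-known consequence
\begin{equation}\label{Miller}
\sum_{d\le x}\lambda_f(d^2)e(d\alpha)\ll_{f,\epsilon}\sum_{l\le\sqrt x}\Big(\frac{x}{l^2}\Big)^{\frac34+\epsilon}\ll x^{\frac34+\epsilon}.
\end{equation}

The proof in \cite{Kim} divides the unit interval into major arcs and two families of minor arcs. It treats them with twisted Rankin--Selberg $L$-functions, mean value and fourth moment estimates for Dirichlet polynomials, Weyl bounds and Gallagher's lemma. We replace all of this by the single estimate
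\begin{equation}\label{key}
\sup_{\alpha\in\mathbb R}\Big|\sum_{n\le X}\Big(\lambda_f(n)^2-\sum_{q\le Q}D_qc_q(n)\Big)e(n\alpha)\Big|\ll_{f,\epsilon} X^{\frac45+\epsilon},\qquad Q=X^{\frac15}.
\end{equation}
To prove it, cut the sum \eqref{Hecke} at $d=Y$. Up to factors $X^\epsilon$, the divisors $d>Y$ contribute $XY^{-\frac14}$ by \eqref{Miller}. The divisors $d\le Y$ give exactly a combination of Ramanujan sums of moduli $q\le Y$. After the sum over $q\le Q$ in \eqref{key} is subtracted, the coefficients are of size at most $1/\max(q,Q)$, and the spacing of Farey fractions bounds their contribution by $X/Q+Y$. The three terms are equal when $Y=X^{\frac45}$ and $Q=X^{\frac15}$. Given \eqref{key}, Bessel's inequality lets us replace $\lambda_f(n)^2$ by the sum over $q\le Q$, whose shifted sums are just geometric series.

\begin{Rem}
The individual devices are known. Cutting \eqref{Hecke} and applying Miller's bound to the large divisors is Kim's idea \cite[Lemmas 4.1 and 4.2]{Kim}. There the cut is made below $H$, which leads to the exponent $\frac23$; ours is independent of $H$. A truncated Ramanujan expansion was used as a model for the von Mangoldt function by Heath-Brown \cite{HB}, and comparison with a model through uniform exponential sum bounds is the approach of \cite{MSTT} to $d_k$. The formula for $D_q$ is of the type introduced by Wintner. Finite Ramanujan expansions of truncated divisor sums, and the use of Farey spacing for their correlations, appear in Coppola and Murty \cite[Sections 3 and 6]{CM}. The use of Bessel's inequality is classical in the binary Goldbach problem (see \cite[Chapter 3]{Vaughan}). Our contribution is to combine these into \eqref{key}. No result of \cite{Kim} is assumed.
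\end{Rem}

\subsection{Corollary}
Denote the error term by
$$\Delta(h):=\sum_{X\le n\le2X}\lambda_f(n)^2\lambda_f(n+h)^2-B_hX.$$

\begin{Cor}\label{Cor:almostall}
Let $\epsilon>0$, $X\ge 2$ and $X^{\frac35+\epsilon}\le H\le X$. Then $|\Delta(h)|\le X^{1-\frac\epsilon4}$ for all but $O_{f,\epsilon}(HX^{-\frac\epsilon4})$ integers $h\in[1,H]$. Moreover,
$$\sum_{1\le h\le H}|\Delta(h)|\ll_{f,\epsilon}HX^{1-\frac\epsilon4}.$$
\end{Cor}

\begin{proof}
Theorem \ref{Th:main}, with $\frac\epsilon4$ in place of $\epsilon$, gives
$$\sum_{1\le h\le H}|\Delta(h)|^2\ll_{f,\epsilon}X^{\frac{13}5+\frac\epsilon4}\le HX^{2-\frac{3\epsilon}4}.$$
The first claim follows from Chebyshev's inequality and the second from the Cauchy--Schwarz inequality.
\end{proof}

\noindent Since $X^{-\frac\epsilon4}\ll_{A,\epsilon}(\log X)^{-3A}$ for every $A$, this contains both Theorem 1.1 and Corollary 1.8 of \cite{Kim}.

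\section{Notation and the circle method}

\subsection{Notation}
From here on, $\epsilon$ is an arbitrarily small positive number which may change from one occurrence to the next. Implied constants depend at most on $f$ and $\epsilon$. The distance from $\theta$ to the nearest integer is $\|\theta\|$. A star on a sum over $a \bmod q$ means that $1\le a\le q$ and $(a,q)=1$. For $X\ge2$ we put
\begin{align*}
&Q:=X^{\frac15},\qquad Y:=X^{\frac45},\qquad I:=[X,2X],\qquad J:=[X,3X],\\
&P(n):=\sum_{q\le Q}D_qc_q(n),\qquad E(n):=\lambda_f(n)^2-P(n).
\end{align*}
For an arithmetic function $u$ and a bounded interval $K\subset[1,\infty)$, let
$$S_K[u](\alpha):=\sum_{n\in K}u(n)e(n\alpha).$$
We will use the geometric series bound
\begin{equation}\label{geometric}
\Big|\sum_{n\in K}e(n\theta)\Big|\le\frac1{2\|\theta\|}\qquad(\theta\notin\mathbb Z).
\end{equation}

\subsection{The circle method}
Theorem \ref{Th:main} rests on two propositions, proved in Sections \ref{sec:main} and \ref{sec:E} respectively.

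\begin{Prop}[Main term estimate]\label{Prop:main}
We have $\sum_{n\in I}P(n)^2\ll X^{1+\epsilon}$. For all integers $h\in[1,X]$,
$$\sum_{n\in I}P(n)P(n+h)=B_hX+O(X^{\frac45+\epsilon}).$$
\end{Prop}

\begin{Prop}[$E$-estimate]\label{Prop:E}
For all intervals $K\subset[1,3X]$ and all $\alpha\in\mathbb R$,
$$S_K[E](\alpha)\ll X^{\frac45+\epsilon}.$$
\end{Prop}

\begin{proof}[Proof of Theorem \ref{Th:main} assuming Propositions \ref{Prop:main} and \ref{Prop:E}]
Let $1\le h\le X$. We sum the identity
$$\lambda_f(n)^2\lambda_f(n+h)^2=P(n)P(n+h)+E(n)\lambda_f(n+h)^2+P(n)E(n+h)$$
over $n\in I$. By Proposition \ref{Prop:main},
\begin{equation}\label{threeterms}
\Delta(h)=\sum_{n\in I}E(n)\lambda_f(n+h)^2+\sum_{n\in I}P(n)E(n+h)+O(X^{\frac45+\epsilon}).
\end{equation}
If $n\in I$, then $n+h\in J$. Hence, for real-valued $u$ and $v$,
$$\sum_{n\in I}u(n)v(n+h)=\int_0^1\overline{S_I[u](\alpha)}\,S_J[v](\alpha)\,e(-h\alpha)\,d\alpha,$$
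and Bessel's inequality gives
$$\sum_{1\le h\le X}\Big|\sum_{n\in I}u(n)v(n+h)\Big|^2\le\int_0^1|S_I[u](\alpha)|^2\,|S_J[v](\alpha)|^2\,d\alpha.$$
Apply this to the two sums in \eqref{threeterms}. In each case, bound the factor containing $E$ by Proposition \ref{Prop:E} and integrate the other factor by Parseval's identity. This yields
$$\sum_{1\le h\le X}|\Delta(h)|^2\ll X^{\frac85+\epsilon}\Big(\sum_{n\in J}\lambda_f(n)^4+\sum_{n\in I}P(n)^2+X\Big)\ll X^{\frac{13}5+\epsilon},$$
where the last step uses \eqref{Deligne} and Proposition \ref{Prop:main}.
\end{proof}

\section{Main term estimate}\label{sec:main}

\noindent We first bound the coefficients of $P$. For $y\ge1$ let
$$D_q(y):=\sum_{\substack{d\le y\\ q|d}}\frac{\lambda_f(d^2)}d.$$

\begin{Lemma}\label{Lemma:Dq}
The limit $D_q$ in \eqref{constants} exists. Uniformly in $q\ge1$ and $y\ge1$,
$$D_q(y)\ll\frac{y^\epsilon}{q},\qquad D_q-D_q(y)\ll y^{-\frac14+\epsilon},\qquad D_q\ll q^{-1+\epsilon}.$$
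\end{Lemma}

\begin{proof}
By \eqref{Deligne}, $D_q(y)\ll y^\epsilon\sum_{m\le y}(qm)^{-1}$, which gives the first bound. Averaging \eqref{Miller} over $\alpha=\frac1q,\frac2q,\dots,\frac qq$ shows that
$$T(x):=\sum_{\substack{d\le x\\ q|d}}\lambda_f(d^2)\ll x^{\frac34+\epsilon}$$
uniformly in $q$. So for $z>y$,
$$D_q(z)-D_q(y)=\frac{T(z)}z-\frac{T(y)}y+\int_y^z\frac{T(x)}{x^2}\,dx\ll y^{-\frac14+\epsilon}.$$
This proves the existence of the limit and the second bound. The third follows from the first two with $y=q^4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:main}]
For any integer $h\ge0$,
$$\sum_{n\in I}c_q(n)c_r(n+h)=\sideset{}{^*}\sum_{a\bmod q}\ \sideset{}{^*}\sum_{b\bmod r}e\Big(\frac{bh}r\Big)\sum_{n\in I}e\Big(n\Big(\frac br-\frac aq\Big)\Big).$$
If $q=r$ and $a=b$, the inner sum is $X+O(1)$. Otherwise $\|\frac br-\frac aq\|\ge\frac1{qr}$, and the inner sum is $O(qr)$ by \eqref{geometric}. There are at most $qr$ pairs $(a,b)$, so the whole expression equals $1_{q=r}\,c_q(h)X+O(q^2r^2)$. Multiply by $D_qD_r$ and sum over $q,r\le Q$. By Lemma \ref{Lemma:Dq} the errors add up to $O(Q^{4+\epsilon})$, and therefore
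\begin{equation}\label{PP}
\sum_{n\in I}P(n)P(n+h)=X\sum_{q\le Q}D_q^2c_q(h)+O(X^{\frac45+\epsilon}).
\end{equation}
For $h=0$ this is $O(X^{1+\epsilon})$, because $D_q^2c_q(0)\ll q^{-1+\epsilon}$.

For $h\ge1$, the formula $c_q(h)=\sum_{t|(q,h)}t\mu(q/t)$ gives
$$\sum_{q>Q}D_q^2|c_q(h)|\ll\sum_{t|h}t\sum_{m>Q/t}(tm)^{-2+\epsilon}\ll d_2(h)Q^{-1+\epsilon}.$$
Thus the series for $B_h$ converges absolutely, and for $h\le X$ completing the sum in \eqref{PP} costs $O(X^{1+\epsilon}/Q)=O(X^{\frac45+\epsilon})$.
\end{proof}

\section{$E$-estimate}\label{sec:E}

\begin{proof}[Proof of Proposition \ref{Prop:E}]
Reducing the fractions $b/d$ to lowest terms, we have
$$1_{d|n}=\frac1d\sum_{b=1}^de\Big(\frac{bn}d\Big)=\frac1d\sum_{q|d}c_q(n).$$
Inserting this into the terms $d\le Y$ of \eqref{Hecke} turns them into $\sum_{q\le Y}D_q(Y)c_q(n)$. Hence $E=E_1+E_2$, where
$$E_1(n):=\sum_{\substack{d|n\\ d>Y}}\lambda_f(d^2),\qquad E_2(n):=\sum_{q\le Y}u_qc_q(n),\qquad u_q:=D_q(Y)-1_{q\le Q}\,D_q.$$
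Since $Y^{-\frac14}=Q^{-1}$, Lemma \ref{Lemma:Dq} gives
\begin{equation}\label{uq}
u_q\ll\frac{X^\epsilon}{\max(q,Q)}.
\end{equation}

\smallskip\noindent\emph{The large divisors.} Write $n=dk$. For fixed $k$ the variable $d$ runs over a subinterval of $[1,3X/k]$, so by \eqref{Miller},
$$S_K[E_1](\alpha)=\sum_{k\le3X/Y}\ \sum_{\substack{d>Y\\ dk\in K}}\lambda_f(d^2)e(dk\alpha)\ll X^\epsilon\sum_{k\le3X/Y}\Big(\frac Xk\Big)^{\frac34}\ll X^{1+\epsilon}Y^{-\frac14}=X^{\frac45+\epsilon}.$$

\smallskip\noindent\emph{The small divisors.} Let $R\ge1$. The points $\alpha+\frac aq$, with $1\le a\le q\le R$ and $(a,q)=1$, are at least $R^{-2}$ apart modulo $1$. So for each integer $j\ge0$ at most two of them satisfy
$$\frac j{R^2}\le\Big\|\alpha+\frac aq\Big\|<\frac{j+1}{R^2}.$$
Using the trivial bound for $j=0$ and \eqref{geometric} for $j\ge1$, we get
\begin{equation}\label{spacing}
\sum_{q\le R}\ \sideset{}{^*}\sum_{a\bmod q}\Big|\sum_{n\in K}e\Big(n\Big(\alpha+\frac aq\Big)\Big)\Big|\le6X+\sum_{1\le j\le R^2}\frac{R^2}j\ll X+R^2\log(2R).
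\end{equation}
Now split the sum defining $E_2$ into the range $q\le R$ with $R=Q$, and the ranges $R/2<q\le R$ with $R=2Q,4Q,\dots$ and $R<2Y$. In each range $u_q\ll X^\epsilon/R$ by \eqref{uq}. Therefore \eqref{spacing} gives
$$S_K[E_2](\alpha)\ll X^\epsilon\sum_{\substack{R=2^iQ<2Y\\ i\ge0}}\Big(\frac XR+R\Big)\ll X^\epsilon\Big(\frac XQ+Y\Big)\ll X^{\frac45+\epsilon}.$$
The two bounds together prove the proposition.
\end{proof}

\noindent The proof of Theorem \ref{Th:main} is now complete. It remains only to compare the two descriptions of $B_h$.

\begin{Rem}\label{Rem:constants}
Fix coprime $a$ and $q$, and let $X\ge q^5$. Expanding the Ramanujan sums as in Section \ref{sec:main} gives $\sum_{n\le X}P(n)e(an/q)=D_qX+O(qQ^{2+\epsilon})$. By Proposition \ref{Prop:E} it follows that
\begin{equation}\label{meanvalue}
D_q=\lim_{X\to\infty}\frac1X\sum_{n\le X}\lambda_f(n)^2e\Big(\frac{an}q\Big).
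\end{equation}
In particular $\lambda_f(n)^2$ has a mean value on every residue class, so the limits
$$w_{f,q_0,q_1}:=\lim_{x\to\infty}\frac1x\sum_{\substack{m\le x\\ (m,q_1)=1}}\lambda_f(q_0m)^2$$
exist. Average \eqref{meanvalue} over $a$, and use $c_q(n)=\phi(q)\mu(q_1)/\phi(q_1)$, where $q_0=(n,q)$ and $q=q_0q_1$. We find that
$$D_q=\sum_{q=q_0q_1}\frac{\mu(q_1)}{\phi(q_1)q_0}\,w_{f,q_0,q_1}.$$
Substituting this in \eqref{constants} gives the formula for $B_h$ in \cite{Kim}, where $w_{f,q_0,q_1}$ is the same mean value \cite[Remark 3.5]{Kim}. (In the Euler product displayed there for $w_{f,q_0,q_1}$, the series at a prime dividing both $q_0$ and $q_1$ should be replaced by its first term, because of the condition $(m,q_1)=1$.)
\end{Rem}

\begin{thebibliography}{99}

\bibitem{BBMZ} S. Baier, T. D. Browning, G. Marasingha and L. Zhao, \emph{Averages of shifted convolutions of $d_3(n)$}, Proc. Edinb. Math. Soc. (2) \textbf{55} (2012), 551--576.

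\bibitem{CM} G. Coppola and M. R. Murty, \emph{Finite Ramanujan expansions and shifted convolution sums of arithmetical functions, II}, J. Number Theory \textbf{185} (2018), 16--47; arXiv:1705.07193.

\bibitem{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic representations of $GL(2)$ and $GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 471--542.

\bibitem{HB} D. R. Heath-Brown, \emph{The ternary Goldbach problem}, Rev. Mat. Iberoamericana \textbf{1} (1985), 45--59.

\bibitem{Huang} B. Huang, \emph{On the Rankin--Selberg problem}, Math. Ann. \textbf{381} (2021), 1217--1251.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem{Kim} J. Kim, \emph{On the asymptotics of the shifted sums of Hecke eigenvalue squares}, Forum Math., doi:10.1515/forum-2020-0359; arXiv:2011.06142. Our references are to the arXiv version.

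\bibitem{Kim2} J. Kim, \emph{On asymptotics of shifted sums of Dirichlet convolutions}, arXiv:2310.00668.

\bibitem{MRT} K. Matom\"aki, M. Radziwi\l\l\ and T. Tao, \emph{Correlations of the von Mangoldt and higher divisor functions I. Long shift ranges}, Proc. Lond. Math. Soc. (3) \textbf{118} (2019), 284--350.

\bibitem{MSTT} K. Matom\"aki, X. Shao, T. Tao and J. Ter\"av\"ainen, \emph{Higher uniformity of arithmetic functions in short intervals I. All intervals}, Forum Math. Pi \textbf{11} (2023), e29.

\bibitem{Miller} S. D. Miller, \emph{Cancellation in additively twisted sums on $GL(n)$}, Amer. J. Math. \textbf{128} (2006), 699--729; arXiv:math/0404521.

\bibitem{Rankin} R. A. Rankin, \emph{Contributions to the theory of Ramanujan's function $\tau(n)$ and similar arithmetical functions. II}, Proc. Cambridge Philos. Soc. \textbf{35} (1939), 357--372.

\bibitem{Selberg} A. Selberg, \emph{Bemerkungen \"uber eine Dirichletsche Reihe, die mit der Theorie der Modulformen nahe verbunden ist}, Arch. Math. Naturvid. \textbf{43} (1940), 47--50.

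\bibitem{Vaughan} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed., Cambridge Tracts in Math. \textbf{125}, 1997.

\bibitem{Walsh} M. N. Walsh, \emph{Shifted convolutions of divisor functions}, arXiv:2610.40439.

\end{thebibliography}

\end{document}
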